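\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fgl}{{\mathfrak{gl}}}
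\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\p}{\partial}
\newcommand{\w}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title[Fundamental forms and submaximal symmetries]{Fundamental forms and submaximal symmetries of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li proved that the linear automorphism group of a projective variety has dimension at most that of the Euler-symmetric variety with the same fundamental forms, and that equality characterizes the latter. We strengthen this to a gap theorem: every other variety falls short by at least an explicit invariant $\delta(S)$ of its system of fundamental forms $S$. We find the exact gap, and all varieties realizing it, when $S$ comes from any equivariant embedding of any compact Hermitian symmetric space. We also find the exact gap for every system of fundamental forms of a surface. The gap equals $\delta(S)$ in the Hermitian symmetric case, but not for the cubic scroll.
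\end{abstract}

\maketitle

\medskip
MSC2010: 14L30, 14M27, 17B56, 53A20

\section{Introduction}

All varieties are complex and irreducible, and $\BP V$ is the space of lines in $V$. For a vector space $W$, we write $R=\oplus_k R_k=\Sym W^*$ for the ring of polynomial functions on $W$.

We start with the notions introduced in \cite{FH20}.

\begin{definition}\label{d.symbol}
A {\em graded system} on $W$ is a finite-dimensional graded subspace $S=\oplus_k S^k\subset R$ containing $R_0+R_1$. Its top degree $r$ is its {\em rank}. It is a {\em symbol system} if it is closed under partial derivatives. Let $Z^S\subset\BP S^*$ be the closure of the image of the evaluation map $W\to\BP S^*$, and let $o\in Z^S$ be the image of the origin. A variety is {\em Euler-symmetric} if it is projectively equivalent to $Z^S$ for a symbol system $S$.
\end{definition}

Let $Z\subset\BP V$ be a linearly nondegenerate projective variety. The lowest order terms of the linear forms at a smooth point $x$ make up a graded system $S_x$ on $T_xZ$, the {\em system of fundamental forms}. By a theorem of Cartan, it is a symbol system when $x$ is general. We say that $Z$ {\em has symbol $S$} if $S_x$ is linearly equivalent to $S$ for all $x$ in a dense open set. For example, if $S$ is a symbol system, then $Z^S$ has symbol $S$, since translations act on it with an open orbit. Let $\aut(\w Z)\subset\fgl(V)$ be the Lie algebra of the group $\Aut(\w Z)$ of linear automorphisms of the affine cone. The following is \cite[Theorem 1.4]{HL26}.

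\begin{theorem}[Hwang--Li]\label{t.HL}
For a general point $x\in Z$, we have $\dim\aut(\w Z)\le\dim\aut(\w Z^{S_x})$. Equality holds exactly when $Z$ is projectively equivalent to $Z^{S_x}$.
\end{theorem}

Thus a variety that is not Euler-symmetric loses at least one dimension of symmetry. We ask how many it must lose. Hwang and Li identified $\aut(\w Z^S)$ with the Lie algebra $\fh^S$ of first order differential operators preserving $S$. In Section \ref{s.def}, we define a graded $\fh^S$-module $T^S$ of infinitesimal deformations of $S$ and, for a symbol system, a finite-dimensional graded subspace $\sH(S)\subset T^S$. Put
$$\delta(S):=\min\{\dim\fh^S\cdot\psi\mid 0\ne\psi\in\sH(S)\mbox{ homogeneous}\},$$
with $\delta(S)=\infty$ if $\sH(S)=0$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $Z\subset\BP V$ be a linearly nondegenerate projective variety, let $x\in Z$ be any smooth point, and let $S=S_x$.
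\begin{itemize}
\item[(i)] Either $(Z,x)$ is projectively equivalent to $(Z^S,o)$, or there is a nonzero homogeneous $\psi\in T^S$ of positive degree such that
$$\dim\aut(\w Z)\le\dim\aut(\w Z^S)-\dim\fh^S\cdot\psi .$$
\item[(ii)] If $Z$ is not Euler-symmetric and $x$ is general, then we can take $\psi\in\sH(S)$. Hence $\delta(S)<\infty$ and
$$\dim\aut(\w Z)\le\dim\aut(\w Z^S)-\delta(S).$$
\end{itemize}
\end{theorem}

The Euler vector field acts on $\psi$ by its degree, so $\dim\fh^S\cdot\psi\ge1$. Thus (i) contains Theorem \ref{t.HL} and extends it to all smooth points.

The homogeneous Euler-symmetric varieties are the compact Hermitian symmetric spaces in their equivariant embeddings \cite[Section 3]{FH20}. For all of them, the bound in (ii) is optimal and we can describe the case of equality. Below, $Q^n$ is the smooth quadric of dimension $n$, and $\iota$ denotes the Fano index.

\begin{theorem}\label{t.HSS}
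Let $X=X_1\times\cdots\times X_b$ be a product of irreducible compact Hermitian symmetric spaces, embedded by $|\sO(d_1,\ldots,d_b)|$ with all $d_i\ge1$. Let $S$ be its symbol. Then $\delta(S)$ is the least of the following numbers, and is $\infty$ if there are none:
\begin{itemize}
\item[(A)] $2$, for each factor $X_i=\BP^1$ with $d_i\ge2$;
\item[(B)] $3n-2$, for each factor $X_i=\BP^n$ with $n\ge2$ and $d_i\ge2$;
\item[(C)] $2n-1$, for each factor $X_i=Q^n$ with $n\ge3$;
\item[(D)] $2\iota(X_j)-1$, for each pair $i\ne j$ with $X_i=\BP^1$.
\end{itemize}
When $\delta(S)$ is finite, equality in Theorem \ref{t.main} {\rm (ii)} is attained, precisely by the following varieties, all of which have symbol $S$.
\begin{itemize}
\item[(i)] If $\delta(S)=2$: the varieties obtained from $X$ by replacing one factor $X_i=\BP^1\subset\BP^{d_i}$ with a nondegenerate monomial curve in $\BP^{d_i}$ that is not a rational normal curve.
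\item[(ii)] If $\delta(S)>2$: the finitely many varieties $Z^\nu$ of Definition \ref{d.model} with $c(\nu)=\delta(S)$.
\end{itemize}
\end{theorem}

In dimension two, we obtain the optimal bound for every symbol system, with no assumption on $Z^S$.

\begin{theorem}\label{t.surface}
Let $S\neq R_0+R_1$ be a symbol system with $\dim W=2$. Set
$$\gamma(S):=\begin{cases}
1&\mbox{if $\aut(\w Z^S)$ is solvable,}\\
3&\mbox{if $Z^S$ is the smooth quadric in $\BP^3$,}\\
4&\mbox{if $Z^S$ is a Veronese embedding of $\BP^2$,}\\
2&\mbox{in all other cases.}\end{cases}$$
Let $Z$ be a linearly nondegenerate surface that is not Euler-symmetric, with $S_x\cong S$ at a general point $x$. Then
$$\dim\aut(\w Z)\le\dim\aut(\w Z^S)-\gamma(S).$$
For every $S$, equality holds for some such surface with symbol $S$.
\end{theorem}

One might hope that $\delta(S)$ is always the exact gap. This is false: the cubic scroll has $\delta(S)=1$ and $\gamma(S)=2$ (Example \ref{e.scroll}). We do not determine the exact gap for arbitrary $S$ in dimension three or more.

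Here are two concrete cases of Theorem \ref{t.HSS}. We write $\Aut(Z)$ for the group of projective transformations preserving $Z$.

\begin{corollary}\label{c.concrete}
Let $Z\subset\BP^N$ be a nondegenerate variety of dimension $n\ge2$.
\begin{itemize}
\item[(i)] Suppose that $N+1=\binom{n+d}{d}$ with $d\ge2$, and that the $d$-th osculating space at a general point is $\BP^N$. If $Z$ is not the Veronese variety, then $\dim\Aut(Z)\le n^2-n+2$. This is sharp for all $n$ and $d$.
\item[(ii)] Suppose that $Z$ is a hypersurface of degree at least $3$ with generically finite Gauss map. Then $\dim\Aut(Z)\le\binom n2+2$. Up to projective equivalence, equality holds only for the cubic
$$z_{n+1}=z_1z_n+z_2^2+\cdots+z_{n-1}^2+z_1^3.$$
\end{itemize}
\end{corollary}

\begin{proof}
In (i), the symbol is $R_{\le d}$, and the bound is $(n^2+2n)-(3n-2)$. In (ii), the symbol is that of $Q^n$, where $Q^2=\BP^1\times\BP^1$, and the bound is $\binom{n+2}2-(2n-1)$. There is a single variety $Z^\nu$ in this case, up to exchanging the factors of $Q^2$. The displayed cubic has a transitive group of affine automorphisms whose isotropy group has dimension at least $\binom{n-1}2+1$. So it attains the bound.
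\end{proof}

Earlier work on varieties with Hermitian symmetric symbol has mainly concerned rigidity. Building on Se-ashi \cite{Se88}, Hwang and Yamaguchi \cite{HY03} showed that an irreducible $X$, other than a projective space or a quadric, is determined by its fundamental forms. Landsberg and Robles \cite{LR12,LR13} treated products and other homogeneous varieties, and showed that $\BP^1\times\BP^n$ is flexible. We claim no novelty for the cases $\delta(S)=\infty$ of Theorem \ref{t.HSS}. Monomial curves and Cayley's ruled cubic, which is the case $n=2$ of Corollary \ref{c.concrete} (ii), are classical examples with large symmetry. See \cite{DM23} for a contact analogue of the latter.

Our method also has precedents. For constant symbol, Doubrov, Machida and Morimoto \cite{DMM21} showed that the cohomology group in Lemma \ref{l.coh} controls the differential invariants. Bounding symmetries by the annihilator of a curvature class, and building models from Kostant's cocycles, is the strategy of Kruglikov and The \cite{KT17} for parabolic geometries; uniqueness of their models is studied in \cite{Th21}. Proposition \ref{p.ann} is a formal counterpart of a result of Adsul, Sohoni and Subrahmanyam \cite{ASS23} on limits of stabilizers. In our setting $\fh^S$ need not be reductive and $S_x$ may vary with $x$. We therefore use no Cartan connection and work directly with power series.

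Section \ref{s.def} introduces $T^S$ and $\sH(S)$. Theorems \ref{t.main}, \ref{t.HSS} and \ref{t.surface} are proved in Sections \ref{s.FF}, \ref{s.HSS} and \ref{s.surface}, respectively.

\section{Infinitesimal deformations of symbol systems}\label{s.def}

\begin{notation}
As in \cite{HL26}, let $\fg(W)=\oplus_{k\ge-1}\fg_k(W)$ be the Lie algebra of differential operators on $R$ of order at most one, where
$$\fg_k(W)=R_k\oplus(R_{k+1}\otimes W)$$
raises degrees by $k$. We identify $W$ with $\fg_{-1}(W)$, and write $E\in\fg_0(W)$ for the Euler vector field. The completions are $\w R=\prod R_k$ and $\w\fg(W)=\prod\fg_k(W)$. The {\em leading term} of a nonzero element of either is its nonzero component of lowest degree, and that degree is its {\em order}. For a subspace $U$, we write $\gr U$ for the span of the leading terms. Finally, $\ev_0$ is evaluation at the origin.
\end{notation}

\begin{definition}\label{d.T}
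Let $S$ be a graded system, and let
$$\fh^S:=\{D\in\fg(W)\mid DS\subset S\}.$$
An element of $\fg(W)$ is determined by its values on $R_0+R_1$. So we may regard $\fg(W)$ as a subspace of $\Hom(S,R)$, and then $\fh^S=\fg(W)\cap\fgl(S)$.
\begin{itemize}
\item[(i)] Define
$$T^S=\oplus_dT^S_d:=\Hom(S,R)/(\fgl(S)+\fg(W)).$$
It is graded by the shift in degree, and $\fh^S$ acts on it by commutators. The class of $\eta\in\Hom(S,R)$ is denoted by $[\eta]$.
\item[(ii)] If $S$ is a symbol system, that is, if $W\subset\fh^S$, define
$$\sH(S):=\bigoplus_{d\ge1}\{\psi\in T^S_d\mid\fh^S\cdot(W\cdot\psi)=0\}.$$
\end{itemize}
\end{definition}

Since $E\in\fh^S$ acts on $T^S_d$ by $d$, the condition in (ii) means $W\cdot\psi=0$ when $d\ge2$. The weaker condition in degree one allows for fundamental forms that vary from point to point.

\begin{lemma}\label{l.coh}
Let $S$ be a symbol system.
\begin{itemize}
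\item[(i)] Every $W$-linear map $S\to R$ is the restriction of a constant coefficient operator $P\in\Sym W$.
\item[(ii)] There is an isomorphism of $\fh^S_0$-modules
$$(T^S)^W\cong H^1(W,\fgl(S)/\fh^S).$$
If $\eta\in\Hom(S,R)$ satisfies $[W,\eta]\subset\fgl(S)$, then $[\eta]$ corresponds to the cocycle $w\mapsto[w,\eta]$.
\item[(iii)] The space $\sH(S)$ is finite-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
A $W$-linear map $\eta:S\to R$ is determined by $\ev_0\circ\eta\in S^*$, and every element of $S^*$ has the form $\ev_0\circ P$. This gives (i).

The $W$-modules $\Hom(S,R)$ and $\fg(W)$ have finite filtrations with quotients isomorphic to $R$. By the Poincar\'e lemma, they have no higher cohomology. Hence $N:=\Hom(S,R)/\fg(W)$ satisfies $H^1(W,N)=0$, and $N^W$ is the image of $\Hom_W(S,R)$. By (i), the map $N^W\to T^S$ is zero. Now (ii) follows from the long exact sequence of
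$$0\to\fgl(S)/\fh^S\to N\to T^S\to0.$$
Finally, $\sH(S)\subset T^S_1+(T^S)^W$, which gives (iii).
\end{proof}

\section{Fundamental forms and leading deformations}\label{s.FF}

Let $Z\subset\BP V$ be linearly nondegenerate, and let $x\in Z$ be a smooth point.

\begin{definition}\label{d.chart}
A {\em chart} at $x$ is an isomorphism $\w\sO_{Z,x}\cong\w R$ together with a formal trivialization of $\sO(1)$. It identifies $V^*$ with a subspace $U\subset\w R$, and $S:=\gr U$ is the system of fundamental forms $S_x$.
\begin{itemize}
\item[(i)] A change of chart acts on $\w R$ by $f\mapsto u\cdot(f\circ\phi)$. It is {\em unipotent} if $u(0)=1$ and ${\rm d}_0\phi=\id$. An example is $e^B$ with $B\in\fg_j(W)$, $j\ge1$.
\item[(ii)] A {\em splitting} is a linear isomorphism $\sigma=\id+\sigma_1+\sigma_2+\cdots:S\to U$, where $\sigma_j\in\Hom(S,R)$ has degree $j$.
\item[(iii)] Set $\fh(U):=\{D\in\w\fg(W)\mid DU\subset U\}$.
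\end{itemize}
\end{definition}

The class $[\sigma_1]\in T^S_1$ is independent of the splitting and is unchanged by unipotent changes of chart.

\begin{lemma}\label{l.aut}
The subspace $U$ determines $(Z,x)$ up to projective equivalence, and $\aut(\w Z)\cong\fh(U)$. In particular, $\aut(\w Z^S)\cong\fh^S$.
\end{lemma}

\begin{proof}
Since $Z$ is irreducible, the degree $j$ part of its ideal is the kernel of the multiplication map $\Sym^jU\to\w R$. Also $x=[\ev_0]$. This proves the first claim.

An element of $\aut(\w Z)$ acts on sections of $\sO(1)$ by a first order operator, which induces the dual action on $U=V^*$. Conversely, let $D=u+\xi\in\fh(U)$, where $u$ is a function and $\xi$ is a vector field. Multiplication intertwines the action of $D|_U$ on $\Sym^jU$ with the operator $ju+\xi$. So $D|_U$ preserves the ideal of $Z$. If $D|_U=0$, then $D=0$, because its leading term would kill $S$.
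\end{proof}

The last assertion of the lemma is proved differently in \cite[Section 4]{HL26}.

\begin{definition}\label{d.leading}
Suppose that a splitting has the form $\sigma=\id+\sigma_d+\sigma_{d+1}+\cdots$. If $[\sigma_d]=0$, write $\sigma_d=B+C$ with $B\in\fg_d(W)$ and $C\in\fgl(S)_d$. Then $e^{-B}\sigma e^{-C}$ is a splitting in a new chart, and it agrees with the identity through degree $d$. We repeat this step, starting from $d=1$. If we reach a nonzero class $\psi=[\sigma_d]$, we stop and call $\psi$ a {\em leading deformation} of $Z$ at $x$.
\end{definition}

If the process never stops, the changes of chart converge formally, and $C=0$ once $d>r$. In the limiting chart we have $U=S$, so $(Z,x)$ is projectively equivalent to $(Z^S,o)$.

\begin{proposition}\label{p.ann}
If $\psi$ is a leading deformation, then
$$\gr\fh(U)\subset\{D\in\fh^S\mid D\cdot\psi=0\}.$$
\end{proposition}

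\begin{proof}
Let $D=D_k+D_{k+1}+\cdots\in\fh(U)$, and write $D\sigma=\sigma A$ with $A=\sum A_j\in\fgl(S)$. Comparing terms of degree at most $k$ gives $A_j=0$ for $j<k$ and $A_k=D_k|_S$. So $D_k\in\fh^S$. The terms of degree $k+d$ give
\begin{equation}\label{e.key}
[D_k,\sigma_d]=A_{k+d}-D_{k+d}|_S .
\end{equation}
The right hand side vanishes in $T^S$.
\end{proof}

\begin{proposition}\label{p.general}
If $Z$ is not Euler-symmetric, then at a general point $x$ it has a leading deformation in $\sH(S_x)$.
\end{proposition}

\begin{proof}
We work at the generic point. Let $K=\C(Z)$, and embed $V^*$ in $K$ by dividing by a linear form. Choose a transcendence basis $t_1,\ldots,t_n$ of $K$, with dual derivations $\vartheta_1,\ldots,\vartheta_n$. Consider the Taylor expansion
$$\tau:K\to K[[z_1,\ldots,z_n]],\qquad\tau(f)=\sum_I\vartheta^I(f)z^I/I!.$$
Let $U_K$ be the $K$-span of $\tau(V^*)$, and let $S_K=\gr U_K$. At a general point $x$, these specialize to the space $U$ for the chart $z=t-t(x)$ and to $S_x$. Write $\p_i=\p/\p z_i$, and let $\vartheta_i$ act on power series through their coefficients. The operator $\nabla_i=\p_i-\vartheta_i$ kills $\tau(K)$. By the Leibniz rule, it preserves $U_K$. Taking leading terms gives $\p_iS_K\subset S_K$, which is Cartan's theorem.

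Run the process of Definition \ref{d.leading} over $K$. If it never stops, it specializes to a process that never stops at any point outside a countable union of proper closed subsets. Then $Z$ is Euler-symmetric, contrary to assumption. So we reach a nonzero class $\psi=[\sigma_d]$.

For $B\in\fg(W)\otimes K$, the commutator $[\vartheta_i,B]$ lies in $\fg(W)\otimes K$, since it is obtained by differentiating the coefficients of $B$. Hence, in the new chart,
$$\nabla_i=\p_i+(D_0-\vartheta_i)+D_1+D_2+\cdots,\qquad D_j\in\fg_j(W)\otimes K.$$
We can still write $\nabla_i\sigma=\sigma A$, where $A:S_K\to S_K$ is now only $\C$-linear. The computation giving \eqref{e.key} applies with $k=-1$. If $d\ge2$, it gives $\p_i\cdot\psi=0$. If $d=1$, it shows that $\p_i\cdot\psi$ is the class of the $K$-linear map
$$\vartheta_i:S_K\to K[z_1,\ldots,z_n]/S_K.$$
Every $B\in\fh^{S_K}$ kills this class, because $[B,\vartheta_i]\in\fg(W)\otimes K$. Thus $\psi\in\sH(S_K)$.

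The algebra $\fh^{S_K}$ lives in degrees at most $r$. So the conditions $\psi\ne0$ and $\psi\in\sH(S_K)$ involve only the kernels and cokernels of finitely many matrices over $K$. These commute with specialization at a general point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.aut} and Proposition \ref{p.ann}, any leading deformation $\psi$ satisfies
$$\dim\aut(\w Z)=\dim\gr\fh(U)\le\dim\fh^S-\dim\fh^S\cdot\psi.$$
This proves (i), and (ii) follows from Proposition \ref{p.general}.
\end{proof}

To study the case of equality, we shall linearize tori.

\begin{lemma}\label{l.torus}
Let $\ft'\subset(\gr\fh(U))_0$ be the Lie algebra of an algebraic torus in ${\rm GL}(S)$. After a unipotent change of chart, we have $\ft'\subset\fh(U)$, and there is a $\ft'$-equivariant splitting.
\end{lemma}

\begin{proof}
The stabilizer of $x$ in $\Aut(\w Z)$ acts on $\gr U=S$ with unipotent kernel, and the Lie algebra of its image is $(\gr\fh(U))_0$. So the torus lifts to the stabilizer. Choose an equivariant splitting $\sigma$. Take $\sigma(1)$ as the new trivialization and the quotients $\sigma(z_i)/\sigma(1)$ as the new coordinates. Then $\sigma$ is the identity on $R_0+R_1$. Each element of $\ft'$ now agrees with its lift on $R_0+R_1$, and hence equals it.
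\end{proof}

\section{Submaximal varieties with Hermitian symmetric symbol}\label{s.HSS}

Let $X=Z^S$ be as in Theorem \ref{t.HSS}.

\begin{notation}
We have $\fh^S=\C\oplus\fs$, where $\fs=\oplus_i\fs^i$ and $\fs^i$ is the simple Lie algebra of vector fields on $X_i$. The grading is the standard one, $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$, with $\fs_{-1}=W=\oplus_iW_i$. Accordingly, $S=\otimes_iS_i$.

Fix a Cartan subalgebra $\ft\subset\fs_0$ and a system of positive roots containing the roots of $\fs_1$. The degree of a weight is its value on the grading element. Let $\alpha_i$ be the simple root of $\fs^i$ of degree one, $\omega_i$ the corresponding fundamental weight, and $\theta_i$ the highest root of $\fs^i$.

For a nonzero weight $\nu$, let $\fp_\nu\subset\fs$ be the parabolic subalgebra containing the negative Borel subalgebra, whose Levi factor has as simple roots those orthogonal to $\nu$. Then $\nu$ extends to a character of $\fp_\nu$. Let $\fa_\nu$ be its kernel, and set
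$$c(\nu):=\dim\fs/\fa_\nu=1+\dim\fs/\fp_\nu .$$
\end{notation}

We use Kostant's theorem \cite[Theorem 5.14]{Ko61} in the following form. Let $M$ be an irreducible $\fs$-module with a lowest weight vector $P$ of weight $-\mu$. Then $H^1(W,M)$ is a sum of irreducible $\fs_0$-modules, one for each index $i$. The $i$-th one has lowest weight
\begin{equation}\label{e.nu}
\nu=(a+1)\alpha_i-\mu,\qquad a=\langle\mu,\alpha_i^\vee\rangle .
\end{equation}
Its lowest weight vector is represented by the cocycle $\ell\otimes\Lambda$, where $\ell\in W^*$ has weight $\alpha_i$ and $\Lambda=e_{\alpha_i}^a\cdot P$. This cocycle is itself a lowest weight vector of the $\fs_0$-module $W^*\otimes M$.

\begin{lemma}\label{l.list}
We have $\sH(S)=\oplus_{d\ge1}(T^S_d)^W$. The lowest weights of this $\fs_0$-module are the following.
$$\begin{array}{c|l|l|l|c}
\mbox{type}&X_i&\nu&\mbox{range}&c(\nu)\\ \hline
{\rm A}&\BP^1&(k+1)\alpha_i&2\le k\le d_i&2\\
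{\rm B}&\BP^n,\ n\ge2&(k+1)\alpha_i-k\theta_i&2\le k\le d_i&3n-2\\
{\rm C}&Q^n,\ n\ge3&(2k+1)\alpha_i-2k\omega_i&1\le k\le d_i&2n-1\\
{\rm D}&\BP^1&2\alpha_i-\theta_j&j\ne i&2\iota(X_j)-1
\end{array}$$
Each of these has a unique line $\C\psi_\nu$ of lowest weight vectors, and the types {\rm B, C, D} have degree one. Further lowest weights can occur only if type {\rm A} occurs, and they have $c(\nu)\ge3$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l.coh} and Kostant's theorem. In \eqref{e.nu}, we have $\langle\nu,\alpha_i^\vee\rangle=a+2\ne0$. So $T^S$ has no nonzero $\fs$-invariant vector, which gives the first assertion.

Lowest weight vectors of the $\fs$-module $\fgl(S)$ commute with $W$. By Lemma \ref{l.coh} (i), we can decompose $\fgl(S)$ into irreducible modules $M$ with lowest weight vectors $P=\prod_jP_j$. Here $P_j\in\Sym^{k_j}W_j$ is a lowest weight vector for $\fs^j_0$ that acts nontrivially on $S_j$. The modules contained in $\fh^S$ are those with $\sum k_j\le1$, so assume $\sum k_j\ge2$. The weight \eqref{e.nu} has degree $a+1-\sum k_j$.

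The roots of $\fs^i_1$ add up to $\iota(X_i)\omega_i$, so $\deg\omega_i=\dim X_i/\iota(X_i)$. All fundamental weights of $\fs^i$ have positive degree. Therefore $\deg\nu\ge1$ requires
\begin{equation}\label{e.ineq}
a\ \ge\ \sum_jk_j\ \ge\ k_i\ \ge\ a\,\dim X_i/\iota(X_i).
\end{equation}
Hence $\iota(X_i)\ge\dim X_i$, and $X_i$ is a projective space or a quadric.

If $X_i=Q^n$ with $n\ge3$, equality holds throughout \eqref{e.ineq}, so $\mu=a\omega_i$. Then $P$ is invariant under ${\rm SO}(n)$, so it is the $k$-th power of the Laplacian, with $a=2k$. It is nonzero on $S_i$ exactly when $k\le d_i$. This is type C.

If $X_i=\BP^n$, then $S_i$ consists of the polynomials of degree at most $d_i$. So $P_i$ has weight $-k\theta_i$, where $k=k_i\le d_i$. For $n\ge2$, we have $a=k$, so all other $k_j$ vanish. This is type B. For $n=1$, we have $a=2k$, and the condition is $\sum_{j\ne i}k_j\le k$. If the sum is zero, we get type A. If the sum and $k$ both equal one, we get type D. In the remaining cases, $d_i\ge k\ge2$ and $\nu$ is nonzero on two simple factors, so $c(\nu)\ge3$.

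In the four listed types, $\nu$ determines $i$ and $\mu$, and $\mu$ determines $P$ up to a scalar. It remains to compute $c(\nu)$. In the usual coordinates, with $\alpha_i=\ve_0-\ve_1$, we have
\begin{equation}\label{e.eps}
\nu=\ve_0-(k+1)\ve_1+k\ve_n\ \mbox{ (type B)},\qquad
\nu=\ve_0-(2k+1)\ve_1\ \mbox{ (type C)}.
\end{equation}
The flag variety of $\fp_\nu$ is $\BP^1$ in type A. In type B, it parametrizes flags consisting of a point, a line and a hyperplane in $\BP^n$, and has dimension $3n-3$. In type C, it parametrizes pointed lines on $Q^n$, and has dimension $2n-2$. In type D, it is the product of $\BP^1$ and the adjoint variety of $\fs^j$. The latter has dimension $2h^\vee-3$, and the dual Coxeter number $h^\vee$ of $\fs^j$ equals $\iota(X_j)$.
\end{proof}

Let $c$ be the least of the numbers $c(\nu)$ in the table, and let $G_0\subset{\rm GL}(S)$ be the connected group with Lie algebra $\fh^S_0$.

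\begin{lemma}\label{l.lower}
Every nonzero homogeneous $\psi\in\sH(S)$ satisfies $\dim\fs\cdot\psi\ge c$. If equality holds, then $\psi$ is $G_0$-conjugate to some $\psi_\nu$ with $c(\nu)=c$, and the annihilator of $\psi_\nu$ in $\fs$ is $\fa_\nu$.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, the closure of the $G_0$-orbit of the line $\C\psi$ contains the line of a lowest weight vector $\psi'$, say of weight $\nu$. By semicontinuity,
$$\dim\fs_j\cdot\psi'\le\dim\fs_j\cdot\psi\qquad(j=0,1).$$
The stabilizer of $\C\psi'$ in $\fs$ contains the negative Borel subalgebra, and $\nu$ extends to a character of it. So it is contained in $\fp_\nu$, and the annihilator of $\psi'$ is contained in $\fa_\nu$. Thus
$$\dim\fs\cdot\psi\ge\dim\fs\cdot\psi'\ge c(\nu)\ge c.$$
If these are all equalities, then $\dim\fs_0\cdot\psi'=\dim\fs_0\cdot\psi$. The orbits of the two lines then have the same dimension, so they coincide. Finally, $E$ allows us to rescale $\psi$.
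\end{proof}

\begin{definition}\label{d.model}
Let $\nu$ be of type B, C or D, and let $\ell\otimes\Lambda\in W^*\otimes\fgl(S)$ be Kostant's cocycle for $\psi_\nu$. For $w\in W$, set
$$\wt w:=w+\ell(w)\Lambda\ \in\ \fgl(S).$$
The cocycle condition says that these operators commute. They are nilpotent, because $w$ lowers degrees, while $\Lambda$ has degree zero and nonzero weight. Let $Z^\nu\subset\BP S^*$ be the closure of the orbit of $o=[\ev_0]$ under the vector group $\exp\wt W$.
\end{definition}

For instance, let $X=\BP^n$, $n\ge2$, be embedded by $\sO(d)$, and take $k=d$. Then $Z^\nu$ is parametrized by the monomials of degree at most $d$ in $z_1,\ldots,z_n$, with $z_n^d$ replaced by $z_n^d+z_1^{d+1}$.

\begin{proposition}\label{p.model}
The variety $Z^\nu$ is linearly nondegenerate, has symbol $S$, and is not Euler-symmetric. Moreover,
$$\dim\aut(\w Z^\nu)=\dim\fh^S-c(\nu).$$
\end{proposition}

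\begin{proof}
For $s\in S$, define the polynomial $\sigma'(s)$ by $\sigma'(s)(w)=\ev_0(e^{\wt w}s)$. Expanding the exponential gives $\sigma'=\id+\sigma'_1+\sigma'_2+\cdots$, where $\sigma'_j$ collects the terms with $j$ factors $\ell(w)\Lambda$. So $\sigma'_j$ has degree $j$ and weight $j\nu$. Thus $Z^\nu$ is nondegenerate of dimension $\dim W$, and $U':=\sigma'(S)$ represents it in a chart at $o$, with $\gr U'=S$. The point $o$ lies in an open orbit, so $Z^\nu$ has symbol $S$.

Since the operators $\wt w$ commute, we have
\begin{equation}\label{e.intertwine}
w\circ\sigma'=\sigma'\circ\wt w\qquad(w\in W).
\end{equation}
In degree zero, this reads $[w,\sigma'_1]=\ell(w)\Lambda$. By Lemma \ref{l.coh} (ii), we get $[\sigma'_1]=\psi_\nu\ne0$. Proposition \ref{p.ann} and the proof of Lemma \ref{l.lower} now give $\dim\aut(\w Z^\nu)\le\dim\fh^S-c(\nu)$. In particular, $Z^\nu$ is not equivalent to $Z^S$, so it is not Euler-symmetric.

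For the reverse inequality, we show that $\wt W$ and the nonnegative part of $\fa_\nu$ preserve $Z^\nu$. The algebra $\fa_\nu\cap\fs_0$ annihilates the lowest weight vector $\ell\otimes\Lambda$. So it normalizes $\wt W$ and fixes $o$, and hence preserves $Z^\nu$.

Next, let $\fz$ be the centralizer of $\Lambda$ in $\oplus_{j\ne i}\fs^j$. It is graded, it contains $\oplus_{j\ne i}W_j$, and it commutes with $\wt W_i$. The Lie algebra $\wt W_i\oplus\fz$ is the sum of $\wt W$ and a subalgebra fixing $o$. So its orbit through $o$ has dimension $\dim W$, and has closure $Z^\nu$. Now $\fa_\nu\cap\fs_1$ is spanned by root vectors $e_\beta$, where $\beta$ is a sum of simple roots orthogonal to $\nu$. As $\langle\nu,\alpha_i^\vee\rangle\ne0$, such a root belongs to a factor $\fs^j$ with $j\ne i$, on which $\nu=-\mu$. So $e_\beta$ kills $P$, and hence $\Lambda$. Therefore $\fa_\nu\cap\fs_1\subset\fz$. Counting the scalars as well, we obtain $\dim\aut(\w Z^\nu)\ge1+\dim\fa_\nu$.
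\end{proof}

The next two propositions recognize the extremal varieties. In both, $U$ represents $Z$ in a chart at $x$, and $\gr U=S$.

\begin{proposition}\label{p.unique}
Assume that type {\rm A} does not occur. If $\psi_\nu$ is a leading deformation of $Z$ and $\gr\fh(U)=\C\oplus\fa_\nu$, then $Z$ is projectively equivalent to $Z^\nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.list}, we have $\deg\nu=1$ and $(T^S_p)^W=0$ for $p\ge2$. We also note that
\begin{equation}\label{e.noweight}
j\nu-\beta\mbox{ is not a weight of $\fh^S$, for $j\ge1$ and $\beta$ a root of $\fs_1$.}
\end{equation}
Indeed, by \eqref{e.eps}, its $\ve_n$-coefficient is at least $2$ in type B, and its $\ve_1$-coefficient is at most $-2$ in type C. In type D, it is nonzero on two simple factors.

Apply Lemma \ref{l.torus} to $\ft'=\ft\cap\fa_\nu$. We get a $\ft'$-equivariant splitting $\sigma$, and $[\sigma_1]$ is still $\psi_\nu$. We compare $\sigma$ with the splitting $\sigma'$ of the preceding proof. Suppose that $\sigma_j=\sigma'_j$ for all $j<p$. We claim that $\eta=\sigma_p-\sigma'_p$ vanishes in $T^S$. This is clear for $p=1$, so let $p\ge2$.

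Let $f\in W$ be a root vector of weight $-\beta$. It is the leading term of a $\ft'$-weight vector
$$D=f+D_0+D_1+\cdots\in\fh(U),$$
and $D_{j-1}$ must have $\ft$-weight $j\nu-\beta$. Write $D\sigma=\sigma A$ and subtract \eqref{e.intertwine} to get
$$(D-f)\sigma+f(\sigma-\sigma')=\sigma(A-\wt f)+(\sigma-\sigma')\wt f .$$
Suppose that $j\le p$ and that $D_l=0$ for $0\le l<j-1$. Then this identity has no terms of degree less than $j-1$, and its terms of degree $j-1$ give
$$D_{j-1}|_S+[f,\sigma_j-\sigma'_j]\in\fgl(S).$$
For $j<p$, this says $D_{j-1}\in\fh^S$, so $D_{j-1}=0$ by \eqref{e.noweight}. By induction we reach $j=p$, where it says $f\cdot[\eta]=0$. Hence $[\eta]\in(T^S_p)^W=0$, proving the claim.

Write $\eta=B+C$ with $\ft'$-invariant elements $B\in\fg_p(W)$ and $C\in\fgl(S)_p$. Replacing $\sigma$ by $e^{-B}\sigma e^{-C}$ preserves equivariance and makes $\sigma_p=\sigma'_p$. In the limit, $U=U'$, and Lemma \ref{l.aut} applies.
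\end{proof}

\begin{proposition}\label{p.curve}
Let $\nu$ be of type {\rm A}, and let $X'=\prod_{j\ne i}X_j\subset\BP V'$. If $\gr\fh(U)=\C\oplus\fa_\nu$, then $Z$ is projectively equivalent to the Segre product $C\times X'$, where $C\subset\BP^{d_i}$ is a nondegenerate monomial curve that is not a rational normal curve.
\end{proposition}

\begin{proof}
Here $\fa_\nu=W_i\oplus\fs'$ with $\fs'=\oplus_{j\ne i}\fs^j$. By Lemma \ref{l.torus}, we may assume $\ft'=\ft\cap\fs'\subset\fh(U)$. For each root $\beta$ of $\fs'$, the $\beta$-weight space of $\fh(U)$ is spanned by an element $\wt e_\beta$ with leading term $e_\beta$. The zero weight space is spanned by $\C\oplus\ft'$ and one element of order $-1$. The bracket $[\wt e_\beta,\wt e_{-\beta}]$ has order at least zero. So it lies in $\C\oplus\ft'$ and equals $[e_\beta,e_{-\beta}]$. It follows that $\ft'$ and the $\wt e_\beta$ span a copy of $\fs'$ in $\fh(U)$. This copy acts trivially on the quotient, so $\fh(U)$ is its direct sum with its two-dimensional centralizer.

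Since $U$ and $S$ have the same $\ft'$-character, we have $V\cong\C^{d_i+1}\otimes V'$ as $\fs'$-modules. The point $x$ is fixed by a Borel subalgebra of $\fs'$, so $x=[v\otimes v']$ with $[v']\in X'$. The orbit of $x$ is open in $Z$. Hence $Z=C\times X'$, where $C$ is the closure of the orbit of $[v]$ under a one-dimensional connected algebraic subgroup of ${\rm PGL}_{d_i+1}$. The curve $C$ is nondegenerate. It is not a rational normal curve, since $Z$ has fewer symmetries than $X$. So the subgroup is not unipotent. It is therefore a torus, and $C$ is a monomial curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.HSS}]
If the table in Lemma \ref{l.list} is empty, then $\sH(S)=0$. Otherwise, Lemma \ref{l.lower} gives $\delta(S)\ge c$.

A product $C\times X'$ as in Proposition \ref{p.curve} has symbol $S$ and has at least $\dim\fh^S-2$ independent symmetries. Its degree exceeds that of $X$, so it is not Euler-symmetric. By Theorem \ref{t.main}, these products and the varieties of Proposition \ref{p.model} show that $\delta(S)=c$. They also show that the listed varieties attain the bound.

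Conversely, suppose that $Z$ attains the bound, and let $\psi\in\sH(S)$ be a leading deformation at a general point. By Proposition \ref{p.ann}, we have $\dim\fs\cdot\psi=c$, and $\gr\fh(U)$ is the whole annihilator of $\psi$. By Lemma \ref{l.lower}, a linear change of chart makes $\psi=\psi_\nu$ and $\gr\fh(U)=\C\oplus\fa_\nu$, with $c(\nu)=c$. If $c=2$, then $\nu$ is of type A, and Proposition \ref{p.curve} applies. If $c>2$, then type A does not occur, and Proposition \ref{p.unique} applies.
\end{proof}

\section{Submaximal surfaces}\label{s.surface}

Let $S\ne R_0+R_1$ be a symbol system of rank $r$, with $\dim W=2$. Choose a Borel subalgebra $\fb=\ft\oplus\fn$ of the algebraic Lie algebra $\fh^S\subset\fgl(S)$, such that the maximal toral subalgebra $\ft$ contains $E$ and the algebra $\fn$ of nilpotent elements contains $W$. Then $\ft\subset\fh^S_0$, and $\fn$ is graded.

\begin{lemma}\label{l.n}
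In suitable linear coordinates $y,z$, we have, for some $k\ge0$,
$$\fn=\C\p_y\oplus\C[y]_{\le k}\,\p_z .$$
If $j\ge1$ and $D\in\fg_j(W)$ satisfies $[W,D]\subset\fn$, then $D\in\C y^{j+1}\p_z$, and $D=0$ if $j>k$.
\end{lemma}

\begin{proof}
The algebra $\fn_0$ acts nilpotently on $R_0+R_1$. So it is zero or $\C y\p_z$ in suitable coordinates. Let $D\in\fg_j(W)$ with $j\ge1$. Differentiating its coefficients shows that $[W,D]\subset\C y^j\p_z$ implies $D\in\C y^{j+1}\p_z$, and that $[W,D]=0$ implies $D=0$. Both assertions follow by induction on $j$.
\end{proof}

Let $U\subset R$ be an $\fn$-stable space of polynomials with $\gr U=S$, and let $Z_U$ be the closure of the image of $W\to\BP U^*$. Translations act on $Z_U$ with an open orbit, so $Z_U$ has symbol $S$. Set $Y:=y^{k+1}\p_z$.

\begin{lemma}\label{l.flat}
Suppose that $Z_U$ is Euler-symmetric. If $k=0$, then $U=S$. If $k\ge1$, then $U=e^{tY}S$ for some $t\in\C$.
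\end{lemma}

\begin{proof}
The surface $Z_U$ is equivalent to $Z^S$. Since $\fn$ acts nilpotently on $U$, comparing dimensions shows that it is the Lie algebra of a maximal unipotent subgroup of $\Aut(\w Z_U)$. Such subgroups are conjugate, and on both surfaces the origin lies in the open orbit of $\fn$. So we can choose an equivalence $Z^S\to Z_U$ that matches the two copies of $\fn$ and the two origins.

The image of $E$ is then an element of $\fh(U)$ normalizing $\fn$. Up to a constant, it has the form $E+D_1+D_2+\cdots$ with $D_j\in\fg_j(W)$. Each $D_j$ normalizes the graded algebra $\fn$. If $k=0$, Lemma \ref{l.n} gives $E\in\fh(U)$, so $U$ is graded and equals $S$. If $k\ge1$, it shows that, after subtracting an element of $\fn$, we obtain
$$E-ktY=e^{tY}Ee^{-tY}\in\fh(U)$$
for some $t$. Then $e^{-tY}U$ is graded and equals $S$.
\end{proof}

\begin{proposition}\label{p.exist}
There is a nondegenerate surface $Z$ with symbol $S$ that is not Euler-symmetric and satisfies $\dim\aut(\w Z)\ge\dim\fb-1$.
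\end{proposition}

\begin{proof}
With one exception, we take $Z=Z_U$, where $U$ is stable under $\fn$ and under a hyperplane in $\ft$.

{\em Case $k=0$.} Let $N=\dim S$. The translation invariant subspaces of $R$ of dimension $N$ form a closed subvariety of the Grassmannian of $R_{<N}$. By duality, it is the punctual Hilbert scheme of length $N$ of the plane, which is irreducible \cite{Br77}.

Take a basis of $\ft$-weight vectors of $R_{<N}$ extending a basis of $S$, and let $p_S$ be the Pl\"ucker coordinate corresponding to $S$. The open set $p_S\ne0$ of our variety has a coordinate ring $\sA=\oplus_j\sA_j$, which is a domain graded by $E$. The degrees of a homogeneous basis of $S$ add up to less than $\binom N2$, because $S$ has no gaps in degree and $\dim S^1=2$. For $\C[y]_{<N}$, they add up to $\binom N2$. By irreducibility, it follows that $\sA_j\ne0$ for some $j>0$.

Thus the projective morphism ${\rm Proj}\,\sA_{\ge0}\to{\rm Spec}\,\sA_0$ is dominant, and hence surjective. The torus with Lie algebra $\ft$ has a fixed point in the fiber over the image of $S$. This point is the $\C^*$-orbit of a subspace $U$ at which some $f\in\sA_j$, $j>0$, does not vanish. So $U\ne S$, and $U$ is stable under a hyperplane in $\ft$. The functions in $\sA_0$ take the same values at $U$ and $S$. A homogeneous function $g$ of negative degree vanishes at $U$, since a suitable product of positive powers of $f$ and $g$ lies in $\sA_0$ and vanishes at $S$. Hence $\lim_{t\to0}t^EU=S$, which means $\gr U=S$. By Lemma \ref{l.flat}, the surface $Z_U$ is not Euler-symmetric.

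{\em Case $k\ge1$.} The nilpotent operator $y\p_z$ has a nonzero kernel on $S^r$. So $y^r\in S$, and $S\cap\C[y]=P:=\C[y]_{\le r}$. Set
$$M:=S/(P+\C[y]_{\le k}\p_z\cdot S),\qquad F:=\Hom_\fn(S/P,\C[y]/P).$$
The elements of $F$ are the maps $M\to\C[y]/P$ commuting with $\p_y$. Since $\C[y]/P\cong\C[y]$ as $\C[\p_y]$-modules, we have $\dim F=\dim M$. The algebra $\ft$ normalizes $\C y\p_z$, so it preserves $\C[y]$ and acts on $F$.

For a $\ft$-weight vector $0\ne\phi\in F$, let $U\subset R$ be the preimage of
$$\{s+\phi(s)\mid s\in S/P\}\subset R/P.$$
It is stable under $\fn$ and under a hyperplane in $\ft$. The values of $\phi$ have degree greater than $r$, so $\gr U=S$ and $U\ne S$. If $Z_U$ is Euler-symmetric, then $U=e^{tY}S$ by Lemma \ref{l.flat}, with $t\neq0$ and $YS\not\subset S$. Comparing the lowest order terms of the two splittings modulo $S$ gives
\begin{equation}\label{e.phiY}
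\phi=tY\quad\mbox{in }\Hom(S,R/S).
\end{equation}
If $\dim M\ge2$, we can choose $\phi$ so that this fails for every $t$, and we are done.

Assume $\dim M\le1$. Let $q\ge1$ be the highest power of $z$ occurring in $S$. Taking the coefficient of $z^q$ defines a nonzero map $M\to\C[y]$ commuting with $\p_y$. So $\dim M=1$, the image is $\C$, and $M$ is spanned by a homogeneous polynomial $s=z^q+\cdots$ of degree $q$. Then $\phi(s)$ is a nonzero multiple of $y^{r+1}$. We are done unless \eqref{e.phiY} holds. If it does, then $y^{k+1}\p_zs$ is a scalar multiple of $y^{r+1}$, because $S^{r+1}=0$. Hence $q=1$ and $S=P\oplus\C z$.

In this exceptional case, $Z^S$ is the cone over the rational normal curve of degree $r\ge2$. We have $k\le r$ and $\dim\ft\le3$, so $\dim\fb\le r+5$. Let $Z$ be the cone over a nondegenerate monomial curve in $\BP^r$ of degree greater than $r$. It has symbol $S$, it is not equivalent to $Z^S$, and $\dim\aut(\w Z)\ge2+(r+2)$.
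\end{proof}

The lower bound on the gap rests on the following normal form.

\begin{lemma}\label{l.normal}
Let $U$ represent a surface in a chart. Suppose that $f,h,e,v\in\fh(U)$ satisfy
$$[h,e]=2e,\quad[h,f]=-2f,\quad[f,e]=h,$$
$$[h,v]=-lv,\quad[f,v]=0,\quad[v,[v,e]]=0 .$$
Suppose also that $f$ and $v$ are independent at the origin, that $h$ has order at least $0$, that $e$ has order at least $1$, and that $v$ and $[v,e]$ are nilpotent on $U$. Then in some chart we have $f=\p_y$, $v=\p_z$ and
$$h=2y\p_y+lz\p_z-m,\qquad e=y^2\p_y+lyz\p_z-my,\qquad U=\bigoplus_{j=0}^qz^j\,\C[y]_{\le m-jl}$$
for some $m$ and $q$. In particular, $U$ is graded in this chart.
\end{lemma}

\begin{proof}
Since $f$ and $v$ commute, we can choose the coordinates and the trivialization so that $f=\p_y$ and $v=\p_z$. The brackets of $h$ with $f$ and $v$, together with its order, give the formula for $h$.

Let $e_0$ be the stated expression for $e$. By $[f,e]=h$ and $[v,[v,e]]=0$, the coefficients of $e-e_0$ are affine functions of $z$. As $e-e_0$ has order at least $1$, it is multiplication by $tz$ for a constant $t$. Then $[v,e]=ly\p_z+t$ is nilpotent on $U$ only if $t=0$.

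The kernel of $f$ on $U$ is a subspace of $\C[[z]]$ on which $\p_z$ acts nilpotently. So it equals $\C[z]_{\le q}$ for some $q$. This kernel generates the $\fsl_2$-module $U$ under $e$, and $e\cdot y^iz^j=(i+jl-m)y^{i+1}z^j$.
\end{proof}

\begin{proposition}\label{p.two}
Suppose that $\fh^S$ is not solvable and $Z^S$ is not homogeneous. Then $\dim\fb=\dim\fh^S-1$. Moreover, no nondegenerate surface $Z$ with $S_x\cong S$ at a smooth point satisfies $\dim\aut(\w Z)=\dim\fh^S-1$.
\end{proposition}

\begin{proof}
Let $\fu$ be the Lie algebra of the unipotent radical of $\Aut(\w Z^S)$. Let $\fs\neq0$ be the semisimple part of a Levi subalgebra of $\fh^S$ containing $\ft$. It is graded, and the Killing form gives $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ with $\dim\fs_1=\dim\fs_{-1}$. If $\fs_0$ were not abelian, it would contain $\fsl(W)$, and $Z^S$ would be a Veronese surface. If $\fs_{-1}=W$, the orbit of $o$ would be projective and two-dimensional. Both cases are excluded. So $\fs\cong\fsl_2$, with a basis $f,h,e$ of degrees $-1,0,1$ satisfying the relations in Lemma \ref{l.normal}. In particular, $\fh^S=\fb\oplus\C e$.

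Let $v$ span $\fu_{-1}$. It is a lowest weight vector for $\fs$, say of weight $-l$. The element $[v,e]\in\fu_0$ is nilpotent and normalizes the line $\C v$, so it commutes with $v$. Thus Lemma \ref{l.normal} describes $S$, in linear coordinates. We have $l\ge1$, since $l=0$ gives $\BP^1\times\BP^1$. The operators $z\p_z$ and $y^l\p_z$ preserve $S$, while $y^{l+1}\p_z$ does not. By Lemma \ref{l.n}, we get $l=k$ and
\begin{equation}\label{e.hS}
\fh^S=\C\oplus\C z\p_z\oplus\fs\oplus\fu,\qquad\fu=\C[y]_{\le k}\p_z .
\end{equation}
The derived algebra of $\fh^S$ is $\fs\oplus\fu$, and $\fu$ is an irreducible $\fs$-module.

Now suppose that $Z$ is as in the statement. It has a leading deformation $\psi$ at $x$. Proposition \ref{p.ann} shows that $\fh^S\cdot\psi=\C\psi$ and that $\gr\fh(U)$ is the annihilator of $\psi$. So the traceless part $\fh'$ of $\fh(U)$ satisfies $\gr\fh'=\fs\oplus\fu$. Since $E\cdot\psi\ne0$ and $h\cdot\psi=0$, we have $k\ne2$.

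By Lemma \ref{l.torus}, we may assume $h\in\fh'$. Choose $\wt e\in\fh'$ of $h$-weight $2$ with leading term $e$. The map $\ad\wt e$ from the weight $-2$ space of $\fh'$ to the weight $0$ space is bijective, because its associated graded map is. So there is $\wt f\in\fh'$ of weight $-2$, with leading term $f$, such that $[\wt f,\wt e]=h$. These elements span a subalgebra $\wt\fs\cong\fsl_2$. By its weights, $\fh'/\wt\fs$ is an irreducible $\wt\fs$-module of dimension $k+1$.

We claim that $\fh'$ has a nonzero unipotent radical $\wt\fu$. Otherwise the centralizer of $h$, which has dimension at most two, is a maximal toral subalgebra. For odd $k$, it has dimension one, which contradicts $\dim\fh'>3$. For even $k\ge4$, it contains an element with leading term $y^{k/2}\p_z$. This element has positive order and so is nilpotent, which is again a contradiction.

Therefore $\wt\fu\cong\fh'/\wt\fs$ is irreducible, and hence abelian. Its lowest weight vector $\wt v$ has weight $-k$. As $k\ne2$, the leading term of $\wt v$ is a multiple of $\p_z$. Lemma \ref{l.normal} applies to $\wt f,h,\wt e,\wt v$, and shows that $U$ is graded in some chart. Then $Z$ is equivalent to $Z^S$, a contradiction.
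\end{proof}

\begin{proof}[Proof of Theorem \ref{t.surface}]
If $\fh^S$ is solvable, then $\fb=\fh^S$, and we use Theorem \ref{t.main} and Proposition \ref{p.exist}. If $Z^S$ is homogeneous, it is $\BP^2$ or $\BP^1\times\BP^1$, and Theorem \ref{t.HSS} gives the stated values. In the remaining case, Theorem \ref{t.main} and Proposition \ref{p.two} give the inequality with $\gamma(S)=2$. The surface of Proposition \ref{p.exist} attains it.
\end{proof}

We close by showing that $\delta(S)$ is not always the exact gap.

\begin{example}\label{e.scroll}
Let $S=\langle1,y,z,y^2,yz\rangle$, so that $Z^S\subset\BP^4$ is the cubic scroll and $\gamma(S)=2$. By \eqref{e.hS}, the algebra $\fh^S$ is spanned by
$$1,\quad y\p_y,\quad z\p_z,\quad\p_y,\quad\p_z,\quad y\p_z,\quad e=y^2\p_y+yz\p_z-2y .$$
Let $\eta\in\Hom(S,R)$ send $yz$ to $z^3$ and the other four monomials to zero. Up to a scalar, the only element of $\fg(W)$ with the same bidegree is $z^2\p_y$, and it sends $y$ outside $S$. So $\psi=[\eta]\in T^S_1$ is nonzero. The first three operators above act on $\psi$ by scalars. For the others, evaluating on the five monomials gives, modulo $\fgl(S)$,
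$$[\p_y,\eta]\equiv0,\qquad[\p_z,\eta]\equiv3z\p_y,\qquad[e,\eta]\equiv z^3\p_z,$$
$$[y\p_z,\eta]\equiv-6z+3yz\p_y+6z^2\p_z .$$
Hence $\psi\in\sH(S)$ and $\fh^S\cdot\psi=\C\psi$. So $\delta(S)=1<\gamma(S)$.
\end{example}

\end{document}
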